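\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Optimal well-posedness for the modified CH equation]{The optimal range of well-posedness for the modified Camassa--Holm equation with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Camassa--Holm equation with cubic nonlinearity and arbitrary linear dispersion is studied on the line. Its Cauchy problem is shown to be locally well-posed in a Besov space $B^s_{p,r}$ if and only if that space is embedded in $W^{2,\infty}$. The failure of well-posedness in the other spaces is then described. If the space contains the peakon, every Schwartz datum has a continuum of solutions. If it does not, generic data have no solution in the space, and smooth solutions exhibit norm inflation. This settles the open Sobolev range $3/2\le s<5/2$. Finally, in the absence of linear dispersion, every nonzero strong solution with integrable momentum is proved to blow up in finite time.
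\end{abstract}
\maketitle

\noindent{\small {\it Mathematics Subject Classification.} 35B30, 35G25, 35A01, 35A02, 35B44.}

\section{Introduction}

This paper deals with the initial-value problem for the modified Camassa--Holm equation with cubic nonlinearity,
\begin{equation}\label{mch}
\begin{cases}
m_t+\big((u^2-u_x^2)m\big)_x+\gamma u_x=0,\quad m=u-u_{xx},& t>0,\ x\in\R,\\
u(0,x)=u_0(x),& x\in\R,
\end{cases}
\end{equation}
where $\gamma$ is a real constant. The equation goes back to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, and Olver and Rosenau \cite{OR}, and is also called the FORQ equation. It is bi-Hamiltonian and has a Lax pair \cite{Qi}. For $\gamma=0$ it has the peakon solutions $\sqrt{3c/2}\,e^{-|x-ct|}$, $c>0$ \cite{GLOQ}.

Fu, Gui, Liu and Qu \cite{FGLQ} proved that \eqref{mch} is locally well-posed in $B^s_{p,r}$ for $s>\max\{2+\frac1p,\frac52\}$, and in $B^{5/2}_{2,1}$. Another proof for $H^s$, $s>5/2$, is in \cite{HM}. The ill-posedness results known to us concern $\gamma=0$ and Sobolev spaces. Himonas and Holliman \cite{HH} showed by means of colliding peakons that uniqueness fails in $H^s$ for $s<3/2$, and other non-unique peakon solutions appear in \cite{GL1}. Recently Geba \cite{Ge} obtained norm inflation in $H^{5/2}$, following the approach of \cite{GLMY}. The range in between was pointed out as open in \cite{HTT}, and Geba asks which mechanism of ill-posedness is at work for $3/2\le s<5/2$.

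Our aim is to decide the question of well-posedness in every Besov space and for every $\gamma$. The triples $(s,p,r)\in\R\times[1,\infty]^2$ fall into three ranges:
\begin{itemize}
\item[(I)] $s>2+\frac1p$, or $s=2+\frac1p$ and $r=1$;
\item[(II)] $1+\frac1p<s<2+\frac1p$, or $s=2+\frac1p$ and $r>1$, or $s=1+\frac1p$ and $r<\infty$;
\item[(III)] $s<1+\frac1p$, or $s=1+\frac1p$ and $r=\infty$.
\end{itemize}
Range (I) consists of the spaces embedded in $W^{2,\infty}$, and range (III) of the spaces that contain $e^{-|x|}$.

Our main result is that \emph{\eqref{mch} is locally well-posed in $B^s_{p,r}$ exactly in range} (I) (see Theorem \ref{t:main}). In range (II) it is existence that fails: outside a meagre set of data there is no solution bounded in $B^s_{p,r}$ on any time interval (see Theorem \ref{t:nonex}). Norm inflation also occurs there, near every Schwartz function (see Theorem \ref{t:infl}). In range (III) uniqueness fails, even for $u_0=0$ (see Theorem \ref{t:nonuniq}). For $H^s$ the three ranges are $s>5/2$, $3/2\le s\le5/2$ and $s<3/2$, so Geba's question is answered.

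The proofs rest on the fact that $u_x$ solves a scalar balance law with leading flux $-u_x^3/3$. In range (I) we use $u+u_x$ as the unknown, after which the argument is of a standard type. For the Camassa--Holm equation the corresponding critical result holds for $p<\infty$ \cite{YYG} and fails for $p=\infty$ \cite{GYY}, whereas \eqref{mch} is well-posed in $B^2_{\infty,1}$. In range (II) the space forbids jumps of $u_x$, while generic data force them at once. When $u_x$ is continuous, we show this with Dafermos' method of characteristics for continuous solutions \cite{Da}. On the line $s=1+\frac1p$, which contains $H^{3/2}$, the function $u_x$ may be unbounded. There we follow a local Legendre transform of $u$, in the spirit of Hopf's formula \cite{Ho}. In range (III) we let three jumps of $u_x$ emerge from a point.

It is natural to ask whether the local solutions can be global. For $\gamma=0$, blow-up was established in \cite{GLOQ,FGLQ,LOQZ,CLQZ,GL2} under various conditions on the data at some point. We prove that no such condition is needed: every nonzero strong solution with $m_0\in L^1$ blows up (see Theorem \ref{t:blow}).

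The paper is arranged as follows. Section 2 collects the tools and the notion of solution. The main theorem is stated in Section 3, where its positive part is proved. Sections 4, 5 and 6 treat non-existence, norm inflation and non-uniqueness. Section 7 contains the blow-up result.

\smallskip
\noindent{\it Notation.} Function spaces are over $\R$ unless indicated otherwise. We write $X=B^s_{p,r}$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $W^{\infty,p}=\bigcap_kW^{k,p}$. We fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. We also fix an even $\rho\in C_c^\infty(-1,1)$, nonincreasing on $[0,1]$ and with integral $1$, and set $\rho_\ve=\ve^{-1}\rho(\cdot/\ve)$.

\section{Preliminaries}

Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks and $S_n=\sum_{j<n}\Delta_j$. The norm of $\phi$ in $B^s_{p,r}$ is the $\ell^r$ norm of $(2^{js}\|\Delta_j\phi\|_p)_j$. The following facts are standard \cite{BCD,Tr}.

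\begin{prop}\label{p:besov}
{\rm(i)} $B^s_{p,r}\hookrightarrow B^{s-1/p+1/p_1}_{p_1,r_1}$ if $p\le p_1$ and $r\le r_1$. Also $B^k_{p,1}\hookrightarrow W^{k,p}\hookrightarrow B^k_{p,\infty}$ and $L^1\cap BV\hookrightarrow B^1_{1,\infty}$. The operators $1\pm\pa_x$ are isomorphisms from $B^s_{p,r}$ onto $B^{s-1}_{p,r}$, and $B^s_{p,r}\cap L^\infty$ is an algebra for $s>0$.

{\rm(ii)} The norm of $B^s_{p,r}$ is lower semicontinuous for convergence in $\mathcal S'$. A sequence that is bounded in $B^s_{p,\infty}$ and tends to $0$ in $L^p$ tends to $0$ in $B^{s'}_{p,1}$ for all $s'<s$.

{\rm(iii)} $B^{1/p}_{p,\infty}\hookrightarrow bmo$ for $p<\infty$, and $B^0_{\infty,2}\hookrightarrow bmo$.

{\rm(iv)} $\|\phi_x\|_\infty\le C(1+\|\phi\|_{B^1_{\infty,\infty}})\log(e+\|\phi\|_{W^{2,\infty}})$.
\end{prop}

If $\phi_t+a\phi_x=\Phi$ with $a$ bounded and Lipschitz in $x$, then integration along characteristics and the Gagliardo--Nirenberg inequalities give, for $1\le p\le\infty$,
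\begin{equation}\label{transport}
\|\phi(t)\|_{W^{k,p}}\le\|\phi(0)\|_{W^{k,p}}+C\int_0^t\big(\|a_x\|_\infty\|\phi\|_{W^{k,p}}+\|\phi_x\|_\infty\|a\|_{W^{k,p}}+\|\Phi\|_{W^{k,p}}\big)dt'.
\end{equation}
The middle term under the integral is absent for $k=0,1$.

\begin{lem}\label{l:psi}
Outside range {\rm(I)} there are $\psi_n\in C_c^\infty(-2^{-n},2^{-n})$ such that $\|\psi_n\|_X+\|\psi_n\|_{W^{1,\infty}}\to0$ and $\psi_n''(0)\to+\infty$.
\end{lem}

\begin{proof}
By embedding we may assume $s=2+\frac1p$ and $r>1$. Put $\chi=x^2\zeta/2$ and $\chi_j=4^{-j}\chi(2^j\cdot)$. Bernstein's inequality gives $2^{ks}\|\Delta_k\chi_j\|_p\le C2^{-|k-j|}$. Take $1/r<\theta<1$ and $\psi_n=n^{-\theta}\sum_{j=n+1}^{2n}\chi_j$. Then $\|\psi_n\|_X\le Cn^{1/r-\theta}$, $\|\psi_n\|_{W^{1,\infty}}\le C2^{-n}$ and $\psi_n''(0)=n^{1-\theta}$.
\end{proof}

We now rewrite the equation. Let $G=\frac12e^{-|x|}$, the kernel of $(1-\pa_x^2)^{-1}$. Since $\|\Delta_jG\|_p\sim2^{-j(1+1/p)}$, we have $G\in X$ exactly in range (III). Throughout the paper,
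\[
v=u_x,\qquad w=u+u_x,\qquad U=u^2-u_x^2.
\]
Applying $G*$ to \eqref{mch} gives
\begin{equation}\label{u}
u_t+u^2v-\tfrac13v^3=F:=-G_x*\big(\tfrac23u^3+uv^2\big)-G*\big(\tfrac13v^3+\gamma v\big),
\end{equation}
and we note that
\begin{equation}\label{R}
F_x=uv^2+R,\qquad R:=\tfrac23u^3-G*\big(\tfrac23u^3+uv^2\big)-G_x*\big(\tfrac13v^3+\gamma v\big).
\end{equation}

\begin{definition}\label{d:sol}
A \emph{solution} of \eqref{mch} on $[0,T]$ is a bounded continuous function $u$ on $[0,T]\times\R$ such that $u(0)=u_0$,
\begin{equation}\label{L3}
\sup_{t\in[0,T],\ y\in\R}\|u_x(t)\|_{L^3(y,y+1)}<\infty,
\end{equation}
and \eqref{u} holds in distributions. It is \emph{strong} if $u\in L^\infty(0,T;W^{2,\infty})$.
\end{definition}

Condition \eqref{L3} gives a meaning to the terms of \eqref{u}. The equation is invariant under $u\mapsto-u$ and under $u(t,x)\mapsto u(T-t,-x)$.

The operators $K_\pm=(1\pm\pa_x)^{-1}$ have the kernels $e^{-|x|}\mathbf 1_{\{\pm x>0\}}$. Hence they map $W^{k,p}$ into $W^{k+1,p}$, and $L^1+L^\infty$ into $L^\infty$. We have $u=K_+w$, $v=w-u$ and $w_x=w-m$. With $v$ standing for $w-u$, define the polynomials
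\[
f(u,w)=uw^2-\tfrac13w^3,\quad g(u,w)=\tfrac23u^3-uv^2-\tfrac23v^3,\quad h(u,w)=\tfrac23u^3+uv^2+\tfrac13v^3+\gamma v.
\]
Applying $1+\pa_x$, we find that \eqref{u} is equivalent to
\begin{equation}\label{wc}
w_t+f(u,w)_x=w^2v+g(u,w)-K_-h(u,w),\qquad u=K_+w.
\end{equation}
Since $f_w=2uw-w^2=U$, wherever $w$ is Lipschitz this reads
\begin{equation}\label{w}
w_t+U[w]\,w_x=\cN[w]:=g(u,w)-K_-h(u,w).
\end{equation}
Finally, $f(u,w_1)-f(u,w_2)=\beta(u,w_1,w_2)(w_1-w_2)$, where
\begin{equation}\label{beta}
\beta(u,w_1,w_2)=u^2-\tfrac13(v_1^2+v_1v_2+v_2^2),\qquad v_i=w_i-u.
\end{equation}

\section{Local well-posedness}

\subsection{The main theorem}
We use the solution spaces and the notion of well-posedness of \cite{FGLQ}.

\begin{definition}
Let $E^s_{p,r}(T)=C([0,T];B^s_{p,r})\cap C^1([0,T];B^{s-1}_{p,r})$ if $r<\infty$, and $E^s_{p,\infty}(T)=L^\infty(0,T;B^s_{p,\infty})\cap\mathrm{Lip}([0,T];B^{s-1}_{p,\infty})$. Problem \eqref{mch} is \emph{locally well-posed} in $B^s_{p,r}$ if every point of this space has a neighborhood $V$ and a time $T>0$ with two properties. First, each $u_0\in V$ has exactly one solution in $E^s_{p,r}(T')$, for each $T'\le T$. Second, $u_0\mapsto u$ is continuous from $V$ into $E^s_{p,r}(T)$ if $r<\infty$, and into $E^{s'}_{p,1}(T)$ for all $s'<s$ if $r=\infty$.
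\end{definition}

\begin{thm}\label{t:main}
Let $\gamma,s\in\R$ and $1\le p,r\le\infty$. Problem \eqref{mch} is locally well-posed in $B^s_{p,r}$ if and only if
\[
s>2+\frac1p,\qquad\text{or}\qquad s=2+\frac1p\ \text{ and }\ r=1.
\]
In that case the existence time has a positive lower bound that depends only on $\gamma$ and $\|u_0\|_{W^{2,\infty}}$.
\end{thm}

Necessity follows from Theorem \ref{t:nonex}, Baire's theorem and Theorem \ref{t:nonuniq}. The rest of this section proves sufficiency.

\subsection{Strong solutions}

\begin{prop}\label{p:strong}
{\rm(a)} If $\|w_0\|_{W^{1,\infty}}\le L$, then \eqref{mch} has a unique strong solution on an interval $[0,T]$ with $T=T(L,\gamma)>0$, and $\|w(t)\|_{W^{1,\infty}}\le2L$ there.

{\rm(b)} If two strong solutions satisfy $w,\tilde w\in L^\infty_tL^p$, then
\[
\|w(t)-\tilde w(t)\|_p\le e^{Ct}\|w_0-\tilde w_0\|_p,
\]
where $C$ depends only on $\gamma$ and on bounds for $w,\tilde w$ in $W^{1,\infty}$.

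{\rm(c)} Let $T^*$ be the lifespan of the strong solution. If $u_0\in W^{\infty,p}$, then $u\in C([0,T^*);W^{\infty,p})$ and
\begin{equation}\label{tame}
\|w(t)\|_{W^{k,p}}\le\|w_0\|_{W^{k,p}}\exp\Big(C\int_0^t(1+\|w_x\|_\infty)\,dt'\Big),
\end{equation}
where $C$ depends only on $k,p,\gamma$ and a bound for $\|w\|_\infty$ on $[0,t]$.
\end{prop}

\begin{proof}
Since $K_\pm$ are bounded on $W^{k,p}$, Moser's product estimate gives
\begin{equation}\label{moser}
\begin{gathered}
\|U[w]\|_{W^{k,p}}+\|\cN[w]\|_{W^{k,p}}\le C\|w\|_{W^{k,p}},\\
\|U[w]-U[\tilde w]\|_p+\|\cN[w]-\cN[\tilde w]\|_p\le C\|w-\tilde w\|_p,
\end{gathered}
\end{equation}
with $C$ uniform on bounded subsets of $L^\infty$. The difference $z=w-\tilde w$ solves
\[
z_t+U[w]z_x=\cN[w]-\cN[\tilde w]-(U[w]-U[\tilde w])\tilde w_x.
\]
Thus (b) follows from \eqref{transport} and \eqref{moser}, and the case $p=\infty$ gives uniqueness.

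For existence, set $w^{(0)}=w_0$ and solve successively
\[
w^{(n+1)}_t+U[w^{(n)}]\,w^{(n+1)}_x=\cN[w^{(n)}],\qquad w^{(n+1)}(0)=w_0.
\]
If $w^{(n)}$ is bounded by $2L$ in $W^{1,\infty}$, then $\|w^{(n+1)}(t)\|_{W^{1,\infty}}\le e^{Ct}(L+Ct)$. This is at most $2L$ for $t\le T(L,\gamma)$. As in (b), the numbers $d_n=\|w^{(n+1)}-w^{(n)}\|_\infty$ satisfy $d_{n+1}(t)\le C\int_0^td_n$. So the iterates converge uniformly to a Lipschitz solution of \eqref{w}.

If $u_0\in W^{\infty,p}$, all iterates lie in $W^{\infty,p}$. Their norms $N_n$ in $W^{k,p}$ satisfy $N_{n+1}(t)\le N_0+C\int_0^t(N_n+N_{n+1})$, whence $N_n(t)\le e^{2Ct}N_0$ on $[0,T]$. The limit inherits these bounds, and the argument can be repeated up to $T^*$. Now \eqref{tame} follows from \eqref{transport} and \eqref{moser}, and continuity in time follows from \eqref{w}.
\end{proof}

By (a), $T^*<\infty$ implies $\|w(t)\|_\infty+\|m(t)\|_\infty\to\infty$ as $t\uparrow T^*$. Let $q$ be the flow of a strong solution, that is, $q_t=U(t,q)$ and $q(0,\xi)=\xi$. For smooth solutions, \eqref{mch}, \eqref{u} and \eqref{R} give
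\begin{equation}\label{char}
\frac{d}{dt}v(t,q)=(R-uv^2)(t,q),\qquad \frac{d}{dt}m(t,q)=-\big(v(2m^2+\gamma)\big)(t,q).
\end{equation}
Integrating \eqref{w} along the flow, we also obtain bounds that do not involve $m$. If $\|w_0\|_\infty\le L$, there are $\tau_0,C>0$, depending only on $L$ and $\gamma$, such that
\begin{equation}\label{apriori}
\|w(t)\|_\infty\le2L,\qquad |v(t,q(t,\xi))-u_0'(\xi)|\le Ct\qquad\text{for }t<\min\{\tau_0,T^*\}.
\end{equation}

\subsection{Propagation of Besov regularity}
We use the regularization of Bona and Smith \cite{BS} with frequency envelopes. An abstract version of this argument is given in \cite{ABITZ}.

\begin{proof}[Proof of sufficiency in Theorem \ref{t:main}]
In range (I) we have $X\hookrightarrow W^{2,\infty}$. Every solution in $L^\infty(0,T;X)$ is therefore strong, and uniqueness follows.

Put $\sigma=s-1\ge1$ and fix an integer $k\ge\sigma+1$. For $n\ge-1$ let $w^{(n)}$ solve \eqref{w} with the datum $S_nw_0\in W^{\infty,p}$, so that $w^{(-1)}=0$. Since $\|S_nw_0\|_{W^{1,\infty}}\le C\|w_0\|_{W^{1,\infty}}$, these solutions are uniformly bounded in $W^{1,\infty}$ on a common interval $[0,T]$, with $T$ depending only on $\gamma$ and $\|u_0\|_{W^{2,\infty}}$. They converge uniformly to the strong solution $w$ with datum $w_0$. Set
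\[
c_n=\sum_{j\le n}2^{j-n}\,2^{j\sigma}\|\Delta_jw_0\|_p,\qquad\text{so that}\quad\|c\|_{\ell^r}\le2\|w_0\|_{B^\sigma_{p,r}}.
\]
By Proposition \ref{p:strong}(b) and (c), the differences $z_n=w^{(n+1)}-w^{(n)}$ satisfy
\[
\|z_n(t)\|_p\le C2^{-n\sigma}c_n,\qquad\|z_n(t)\|_{W^{k,p}}\le C2^{n(k-\sigma)}c_n.
\]
Using the first bound for $j\le n$ and the second for $j>n$, we get $2^{j\sigma}\|\Delta_jz_n(t)\|_p\le C2^{-|j-n|}c_n$. Young's inequality yields
\begin{equation}\label{tail}
\sup_{t\le T}\|w(t)-w^{(n)}(t)\|_{B^\sigma_{p,r}}\le C\|(c_j)_{j\ge n}\|_{\ell^r}.
\end{equation}
Hence $w$ is bounded in $B^\sigma_{p,r}$, and it is continuous in time if $r<\infty$.

Let $r<\infty$ and let $\tilde w_0\to w_0$ in $B^\sigma_{p,r}$. The same $T$ and $C$ serve for all $\tilde w_0$ near $w_0$, and $\tilde c\to c$ in $\ell^r$. For fixed $n$ we have $\tilde w^{(n)}\to w^{(n)}$ in $C([0,T];B^\sigma_{p,r})$, by Propositions \ref{p:strong} and \ref{p:besov}(ii). Therefore \eqref{tail} gives
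\[
\limsup_{\tilde w_0\to w_0}\ \sup_{t\le T}\|\tilde w(t)-w(t)\|_{B^\sigma_{p,r}}\le C\|(c_j)_{j\ge n}\|_{\ell^r},
\]
and the right side tends to $0$ as $n\to\infty$. The assertions about $u_t$ follow from \eqref{u}, because $B^{s-1}_{p,r}$ is an algebra. If $r=\infty$, then $s>2+\frac1p$, and continuity follows from the result in $B^{s'}_{p,1}$ with $2+\frac1p<s'<s$.
\end{proof}

\section{Non-existence of solutions}

\begin{thm}\label{t:nonex}
Let $\gamma\in\R$ and let $(s,p,r)$ be in range {\rm(II)}. The set of those $u_0\in X$ for which \eqref{mch} has a solution in $L^\infty(0,T;X)$ for some $T>0$ is meagre in $X$.
\end{thm}

\subsection{The case $s>1+\frac1p$}
The first step is a necessary condition for the existence of a $C^1$ solution.

\begin{prop}\label{p:onesided}
Let $u$ be a solution such that $u_x$ is bounded and continuous on $[0,T]\times\R$. Then for some $k\in\mathbb N$,
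\begin{equation}\label{onesided}
u_0'(0)\big(u_0'(y)-u_0'(x)\big)\le k(y-x)\qquad\text{whenever }-\tfrac1k\le x<y\le\tfrac1k.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $b=u_0'(0)>0$. By \eqref{u} and \eqref{R}, $u$ is $C^1$ in $(t,x)$, and $R$ is continuous and uniformly Lipschitz in $x$. Choose $\tau,\ell>0$ such that $v\ge b/2$ on $[0,\tau]\times[-3\ell,3\ell]$ and $\tau\|U\|_\infty\le\ell$. By Peano's theorem, from each point of $[-\ell,\ell]$ there issues a $C^1$ curve $q$ with $\dot q=U(t,q)$, $0\le t\le\tau$. It stays in $[-2\ell,2\ell]$.

We claim that the first equation in \eqref{char} holds along $q$. The argument is adapted from \cite{Da}. For $0<|\eta|<\ell$, let a subscript $\eta$ denote evaluation at $(t,q(t)+\eta)$, the other functions being evaluated at $(t,q(t))$. Equation \eqref{u} gives
\[
\frac{d}{dt}(u_\eta-u)=F_\eta-F-(u_\eta^2-u^2)v_\eta+\tfrac13(v_\eta-v)^2(v_\eta+2v),
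\]
and the last term is nonnegative. Integrate over $[t_1,t_2]$, divide by $\eta$, and let $\eta\to0$ from each side. The two opposite inequalities so obtained give
\[
v(t_2,q(t_2))-v(t_1,q(t_1))=\int_{t_1}^{t_2}(F_x-2uv^2)\,dt=\int_{t_1}^{t_2}(R-uv^2)\,dt,
\]
as claimed.

Now take two such curves $q_1,q_2$ issuing from $x<y$. Put $d=q_2-q_1$ and $z=v(t,q_2)-v(t,q_1)$. With $C$ independent of $x$ and $y$,
\[
|\dot z|\le C(|d|+|z|),\qquad\text{and}\qquad\dot d\le C|d|-bz\quad\text{if }z\ge0.
\]
Let $\Lambda=\max\{1,6C/b,4/(b\tau)\}$, and suppose that $z(0)>\Lambda d(0)$. As long as $z>0$ and $0\le d/z\le1/\Lambda$, we have
\[
\dot z\ge-2Cz,\qquad \frac{d}{dt}\Big(\frac dz\Big)\le3C\,\frac dz-b\le-\frac b2.
\]
Hence $d$ vanishes at some time $t\le\tau/2$ at which $z$ is still positive. This is impossible, because $d=0$ implies $z=0$. So $z(0)\le\Lambda d(0)$, which proves \eqref{onesided}.
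\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonex} for $s>1+\frac1p$]
Here $X\hookrightarrow C^{1,\alpha}$ for some $\alpha>0$. By the Arzel\`a--Ascoli theorem, Proposition \ref{p:onesided} applies to every solution in $L^\infty(0,T;X)$. The set $\Sigma_k$ of all $u_0\in X$ that satisfy \eqref{onesided} is closed, so it suffices to show that its interior is empty.

Otherwise $\Sigma_k$ has an interior point $u_0$ with $b=u_0'(0)\ne0$. The function $bu_0'(x)-kx$ is monotone on $[-\frac1k,\frac1k]$, so $u_0''(x_0)$ exists at some $x_0\in(0,\frac1k)$. Take $\psi_n$ from Lemma \ref{l:psi}. For large $n$ the function $u_0+b\psi_n(\cdot-x_0)$ lies in $\Sigma_k$ and has slope $b$ at the origin. Thus $bu_0''(x_0)+b^2\psi_n''(0)\le k$ for all large $n$, a contradiction.
\end{proof}

\begin{rmk}\rm
The proof shows that generic data in these spaces have no solution with bounded continuous $u_x$, whatever its Besov regularity. An explicit example is $u_0=(x+|x|^{1+\alpha})\zeta(x)$ with $0<\alpha<1$, which belongs to $H^s$ for all $s<\frac32+\alpha$.
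\end{rmk}

\subsection{The case $s=1+\frac1p$}
Continuity of $u_x$ is now replaced by vanishing mean oscillation.

\begin{prop}\label{p:vmo}
Let $s=1+\frac1p$, with either $p,r<\infty$, or $p=\infty$ and $r\le2$. Let $\varphi\in X$, and suppose that for some $b,\kappa>0$,
\begin{equation}\label{cusp}
\varphi(x)\ge\varphi(0)+bx+\kappa|x|^{14/13}\qquad\text{for $x$ near }0.
\end{equation}
Then for all $M,T>0$ there is $\eta>0$ such that no solution satisfies both $\|u\|_{L^\infty(0,T;X)}\le M$ and $\|u_0-\varphi\|_\infty\le\eta$.
\end{prop}

\begin{proof}
For a small $a>0$, to be fixed below, put
\[
\ell=a^5,\qquad\tau=a^{11},\qquad\eta=a^{14},
\]
and suppose that such a solution exists. The constants below are independent of $a$ and $u$. A superscript $\ve$ denotes convolution in $x$ with $\rho_\ve$.

\emph{Step 1: regularity.} Let
\[
\omega_\ve(v)=\sup_x\Big(\int\rho_\ve(x-y)\,|v(y)-v^\ve(x)|^3\,dy\Big)^{1/3},\qquad0<\ve\le1.
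\]
By Proposition \ref{p:besov}(iii) and the John--Nirenberg inequality, $\omega_\ve(v)$ and the $L^6$ norms of $v$ on unit intervals are at most $C\|v\|_{B^{1/p}_{p,r}}$. Moreover
\[
\omega_\ve(v)\le C\|v-S_nv\|_{B^{1/p}_{p,r}}+2\ve\|\pa_xS_nv\|_\infty.
\]
Since $r<\infty$, it follows that $\omega_\ve(v(t))\to0$ for a.e.\ $t$. By dominated convergence,
\begin{equation}\label{omega}
\int_0^\tau\omega_\ve(v(t))\,dt\to0\qquad\text{as }\ve\to0.
\end{equation}
By \eqref{u} and \eqref{R}, the functions $u_x$, $F_x$ and $u_t$ are bounded in $L^2$ on unit intervals. So $u$ and $F$ are uniformly $\frac12$-H\"older in $x$, and $|u(t,x)-u_0(x)|\le C\ve^{1/2}+Ct\ve^{-1/2}$. Taking $\ve=t$, we obtain
\begin{equation}\label{close}
|u(t,x)-\varphi(x)|\le Ca^{11/2}\qquad\text{for }t\le\tau.
\end{equation}

\emph{Step 2: evolution of the Legendre transform.} For $|\lambda-b|\le a$ and $t\le\tau$, set
\[
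\Gamma(t,\lambda)=\min_{|x|\le\ell}\big(u(t,x)-\lambda x\big),
\]
and define $\Gamma_\ve$ in the same way from $u^\ve$. By \eqref{cusp} and \eqref{close}, the values of $u(t,x)-\lambda x$ at $x=\pm\ell$ exceed its value at $0$ by at least $\kappa a^{70/13}-a^6-Ca^{11/2}$. This is positive for small $a$. Hence, for small $\ve\le\ell$, any minimizer $x_*$ for $\Gamma_\ve(t,\lambda)$ is interior, and $v^\ve(t,x_*)=\lambda$.

The function $u^\ve_t$ is bounded and uniformly Lipschitz in $x$. Thus $\Gamma_\ve$ is Lipschitz in $t$, and for a.e.\ $t$ the derivative $u^\ve_t(t,x)$ exists for all $x$ and is given by the mollified equation \eqref{u}. The nonnegative function $t'\mapsto u^\ve(t',x_*)-\lambda x_*-\Gamma_\ve(t',\lambda)$ vanishes at $t'=t$. As in \cite{CE}, we conclude that for a.e.\ $t$,
\[
\pa_t\Gamma_\ve(t,\lambda)=\big(\tfrac13(v^3)^\ve-(u^2v)^\ve+F^\ve\big)(t,x_*).
\]
Because $v^\ve(t,x_*)=\lambda$ and $\omega_\ve\le C$, at the point $(t,x_*)$ we have
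\[
(v^3)^\ve=\lambda^3+O(\omega_\ve),\qquad(u^2v)^\ve=u(t,0)^2\lambda+O(\ell^{1/2}),\qquad F^\ve=F(t,0)+O(\ell^{1/2}).
\]
Integrating in $t$ and using \eqref{omega}, we arrive at
\begin{equation}\label{hopf}
\Gamma(\tau,\lambda)=\Gamma(0,\lambda)+\frac{\tau\lambda^3}3+\int_0^\tau\big(F(t,0)-\lambda u(t,0)^2\big)\,dt+O(\tau a^{5/2}).
\end{equation}

\emph{Step 3: loss of concavity.} As a minimum of affine functions, $\Gamma$ is concave in $\lambda$. Hence
\[
D(t):=\Gamma(t,b+a)+\Gamma(t,b-a)-2\Gamma(t,b)\le0.
\]
On the other hand, $\Gamma(0,b)\le\varphi(0)+\eta$, and \eqref{cusp} gives
\[
\Gamma(0,b\pm a)\ge\varphi(0)-\eta+\min_x\big(\kappa|x|^{14/13}-a|x|\big)\ge\varphi(0)-Ca^{14}.
\]
So $D(0)\ge-Ca^{14}$. The integral in \eqref{hopf} is affine in $\lambda$ and does not contribute to $D$. Therefore
\[
D(\tau)\ge-Ca^{14}+2ba^{13}-Ca^{27/2},
\]
which is positive when $a$ is small. This is a contradiction.
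\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonex} for $s=1+\frac1p$]
Let first $(p,r)$ be as in Proposition \ref{p:vmo}. Since $r<\infty$, smooth functions with nonzero slope at $0$ are dense in $X$. We add to such a function a small multiple of $|x|^{14/13}\zeta\in B^{14/13+1/p}_{p,\infty}\subset X$, with the sign of that slope. This shows that the functions $\varphi$ for which $\varphi$ or $-\varphi$ satisfies \eqref{cusp} are dense. Since $X\hookrightarrow L^\infty$, Proposition \ref{p:vmo} implies that the data having a solution on $[0,\frac1k]$ bounded by $k$ in $X$ form a nowhere dense set. The union of these sets over $k\in\mathbb N$ is meagre.

There remains the case $p=\infty$, $2<r<\infty$. By \eqref{L3}, every datum that has a solution lies in one of the closed sets $\{u_0\in X:\|u_0'\|_{L^2(0,2\pi)}\le k\}$. Their union is a linear subspace which does not contain $\sum_{j\ge1}j^{-1/2}2^{-j}\sin(2^jx)\in X$. So each of them has empty interior.
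\end{proof}

\begin{rmk}\rm
In the spaces $B^1_{\infty,r}$ with $2<r<\infty$, non-existence thus holds for the simple reason that the nonlinearity is undefined for generic data. The next section shows that the problem is ill-posed there even for smooth solutions. In all other spaces of range (II), the bound \eqref{L3} is automatic.
\end{rmk}

\section{Norm inflation}

\begin{thm}\label{t:infl}
Let $\gamma\in\R$ and let $(s,p,r)$ be in range {\rm(II)}. For every $\varphi\in\mathcal S$ and $\ve>0$, there are $\tau\in(0,\ve)$ and a solution $u\in C([0,\tau];W^{\infty,1})$ such that
\[
\|u(0)-\varphi\|_X<\ve,\qquad\|u(\tau)\|_X>1/\ve.
\]
\end{thm}

\begin{proof}
After a small perturbation of $\varphi$ and a change of sign, we may assume that $b=\varphi'(0)>0$.

\emph{Case 1: $s=2+\frac1p$.} Here we follow the scheme of \cite{GLMY,Ge}. Take $u_0=\varphi+\psi_n$, with $\psi_n$ from Lemma \ref{l:psi}. By \eqref{apriori}, there is $\tau_1<\min\{\ve,\tau_0\}$, independent of large $n$, such that $v(t,q(t,0))\ge b/2$ for $t<\min\{\tau_1,T^*\}$. Since $m_0(0)\to-\infty$, \eqref{char} gives $\dot m\le-\frac b2m^2$ along this characteristic. Hence $T^*<\tau_1$ for large $n$.

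Suppose that $u$ were bounded in $X\hookrightarrow B^2_{\infty,\infty}$ on $[0,T^*)$. By \eqref{tame} and Proposition \ref{p:besov}(iv), the function $N=\log(e+\|w\|_{W^{2,\infty}})$ would satisfy $N(t)\le N(0)+C\int_0^tN$. It would then remain bounded, contrary to $T^*<\infty$.

\emph{Case 2: $s<2+\frac1p$.} By the symmetry $u(t,x)\mapsto u(\tau-t,-x)$, it suffices to find a solution with $\|u(0)\|_X>1/\ve$ and $\|u(\tau)-\varphi\|_X<\ve$. We start near a jump of $u_x$ that spreads out. Let $\bar u$ be the solution with datum $\varphi$, and for small $a,\delta>0$ take
\[
u_0=\varphi+a\,G*\rho_\delta,\qquad\text{that is,}\quad m_0=\bar m_0+a\rho_\delta.
\]
Then $\|w_0\|_\infty\le C$, $\|w_0-\bar w_0\|_1=a$, and $u_0'\ge b/2$ on $[-\delta,\delta]$. All constants below are independent of $a$ and $\delta$.

Put $\theta(t,\xi)=\int_0^tv(t',q(t',\xi))\,dt'$, and let $y$ solve $y''=-2\gamma y$, $y(0)=0$, $y'(0)=1$. The Riccati equation in \eqref{char} has the solution
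\begin{equation}\label{riccati}
m(t,q(t,\xi))=\frac{m_0(\xi)y'(\theta)-\gamma y(\theta)}{J},\qquad J=y'(\theta)+2m_0(\xi)y(\theta).
\end{equation}
By \eqref{apriori}, we can fix $\tau<\min\{\ve,\tau_0\}$, independent of $a$ and $\delta$, such that $\bar u$ exists on $[0,\tau]$, $\|\bar u(\tau)-\varphi\|_X<\ve/2$, and, for $t\le\tau$ and $t<T^*$,
\[
y'(\theta)+2\bar m_0(\xi)y(\theta)\ge\tfrac12\quad\text{for all }\xi,\qquad y(\theta)\ge\tfrac18bt\quad\text{for }|\xi|\le\delta.
\]
Thus $J\ge\frac12+\frac14bt\,a\rho_\delta(\xi)$. So $m$ stays bounded, and $T^*>\tau$. At time $\tau$ we have $J\ge c(1+a\rho_\delta)$, and hence $\|m(\tau)\|_\infty\le C$.

Next we bound $\|m(\tau)\|_{W^{1,1}}$. Since $\|v\|_1\le\|m\|_1$, equation \eqref{mch} gives $\|m(t)\|_1\le e^{|\gamma|t}\|m_0\|_1\le C$. Consequently $\|\theta_\xi(\tau)\|_1\le\int_0^\tau\|u_{xx}\|_1\,dt\le C$. Differentiating \eqref{riccati} and using $(y')^2+2\gamma y^2=1$, we find
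\[
\pa_\xi\big[m(\tau,q(\tau,\xi))\big]=-(2m^2+\gamma)\theta_\xi+\frac{m_0'(\xi)}{J^2}.
\]
As $\rho_\delta$ is monotone on each half-line, it follows that
\[
\|m_x(\tau)\|_1\le C+C\int\frac{a|\rho_\delta'|}{(1+a\rho_\delta)^2}\,d\xi\le C.
\]
Hence $u(\tau)$ is bounded in $W^{3,1}$.

By \eqref{wc}, the difference $z=w-\bar w$ solves $z_t+(\beta(u,w,\bar w)z)_x=\Phi$. Here $\Phi$ is the difference of the right sides of \eqref{wc}, minus $(\bar w^2K_+z)_x$. We have $\|\Phi\|_1\le C\|z\|_1$, where $C$ involves only $\gamma$, $\|w\|_\infty$ and $\|\bar w\|_{W^{1,\infty}}$. Multiplying by $\operatorname{sgn}z$ and integrating, we get $\|z(\tau)\|_1\le Ca$.

Since $s+1-\frac1p<3$, Proposition \ref{p:besov}(ii) now shows that $u(\tau)\to\bar u(\tau)$ in $B^{s+1-1/p}_{1,1}\hookrightarrow X$ as $a\to0$, uniformly in $\delta$. Fix $a$ so that $\|u(\tau)-\varphi\|_X<\ve$. As $\delta\to0$, the datum $u_0$ tends in $\mathcal S'$ to $\varphi+aG\notin X$. Therefore $\|u_0\|_X\to\infty$, and a small $\delta$ gives the required solution.
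\end{proof}

\section{Non-uniqueness of solutions}

\begin{thm}\label{t:nonuniq}
Let $\gamma\in\R$ and $u_0\in W^{2,1}\cap W^{2,\infty}$. There are $T>0$ and a continuum of Lipschitz solutions of \eqref{mch} on $[0,T]$, no two of which agree on any interval $[0,T']$, $T'>0$. They belong to $E^s_{p,r}(T)$ for every $(s,p,r)$ in range {\rm(III)}.
\end{thm}

\begin{proof}
Put $b=u_0'(0)$ and take $a\in[3|b|+2,\,3|b|+3]$. We look for Lipschitz functions $W_0,W_1,W_2$ on $[0,T]\times\R$ and for curves $x_1,x_2,x_3$. With $W_3=W_0$, they define
\begin{equation}\label{glue}
w=W_0+\sum_{i=1}^3(W_i-W_{i-1})\mathbf 1_{\{x>x_i(t)\}},\qquad u=K_+w.
\end{equation}
We require that
\begin{equation}\label{fronts}
\begin{aligned}
\pa_tW_i+f_w(u,W_i)\,\pa_xW_i&=g(u,W_i)-K_-h(u,w),&&i=0,1,2,\\
\dot x_i&=\beta(u,W_{i-1},W_i)(t,x_i),&&i=1,2,3,
\end{aligned}
\end{equation}
with $x_i(0)=0$ and $(W_0,W_1,W_2)(0)=(w_0,\,w_0+a,\,w_0-1)$. Then $w(0)=w_0$ almost everywhere.

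\emph{Step 1: solving \eqref{fronts}.} We iterate as in Proposition \ref{p:strong}, starting from the initial values and evaluating the coefficients and right sides at the previous iterate. Let $L$ bound the $W_i(0)$ in $W^{1,\infty}$. If the $W_i$ are bounded by $2L$ in $W^{1,\infty}$, then $w$ is bounded, and so $u$ and $K_-h(u,w)$ are bounded in $W^{1,\infty}$. The bound $2L$ is therefore reproduced on a short interval $[0,T]$, and the $\dot x_i$ are bounded.

For two iterates, let $d=\sum\|W_i-\tilde W_i\|_\infty+\sum|x_i-\tilde x_i|$. Then $|w-\tilde w|\le Cd$ outside a set of measure at most $d$. Thus $w-\tilde w$ is $O(d)$ in $L^1+L^\infty$, and
\[
\|u-\tilde u\|_\infty+\|K_-h(u,w)-K_-h(\tilde u,\tilde w)\|_\infty\le Cd.
\]
So consecutive distances satisfy $d_{n+1}(t)\le C\int_0^td_n$, and the iterates converge to a solution of \eqref{fronts}. The functions $W_i$, $u$ and $\dot x_i$ are Lipschitz in all variables, uniformly in $a$.

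Outside the convex hull of the points $x_i$ we have $w=W_0$. Hence $\|w\|_1\le\|W_0\|_1+C$ and
\[
\|g(u,W_0)-K_-h(u,w)\|_{W^{1,1}}\le C(1+\|W_0\|_{W^{1,1}}).
\]
By \eqref{transport} and induction, the iterates of $W_0$ are uniformly bounded in $W^{1,1}$. Consequently $w(t)$ is bounded in $L^1\cap BV$.

\emph{Step 2: $u$ is a solution.} At the origin, the values of $W_i-u$ for $i=0,1,2,3$ are $b,\ b+a,\ b-1,\ b$. By \eqref{beta},
\[
\dot x_2(0)-\dot x_1(0)=\tfrac13(3b+a-1)\ge\tfrac13,\qquad\dot x_3(0)-\dot x_2(0)=\tfrac a3(3b+a-1)\ge\tfrac13.
\]
After decreasing $T$, independently of $a$, we have $x_1<x_2<x_3$ on $(0,T]$. In each of the four regions determined by these curves, $w$ equals one of the $W_i$ and satisfies \eqref{w}. The second line of \eqref{fronts} is the Rankine--Hugoniot condition across the curves. So \eqref{wc} holds in distributions, and $u$ solves \eqref{mch}. The leftmost jump of $u_x(t)$ tends to $a$ as $t\to0$. Different values of $a$ therefore give different solutions on every interval $[0,T']$.

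\emph{Step 3: regularity.} By \eqref{wc}, $w_t$ is bounded as a measure in $x$, so $w$ is Lipschitz in time with values in $L^1$. By \eqref{u}, $u_t$ is also bounded in $L^1\cap BV$ and Lipschitz with values in $L^1$. Proposition \ref{p:besov} shows that $w$ and $u_t$ are bounded in $B^{1/p}_{p,\infty}$, and continuous in $B^\sigma_{p,1}$ for all $\sigma<\frac1p$. This gives $u\in E^s_{p,r}(T)$ throughout range (III).
\end{proof}

\begin{rmk}\rm
For $\gamma=0$ and $u_0=0$, the construction gives three peakons that emerge from the zero state. As in \cite{HH,GL1}, no admissibility condition is imposed on the solutions. Entropy solutions are studied in \cite{Zh}.
\end{rmk}

\section{Blow-up for $\gamma=0$}

\begin{thm}\label{t:blow}
Let $\gamma=0$, and let $u_0\in W^{2,\infty}$ be nonzero with $m_0\in L^1$. Then the lifespan $T^*$ of the strong solution is finite, and $\|m(t)\|_\infty\to\infty$ as $t\uparrow T^*$.
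\end{thm}

The idea is that the Lax operator of \cite{Qi} has a bound state which must move to the right with positive speed, whereas characteristics far out on either side hardly move.

\begin{proof}
Put $M=\|m_0\|_1$, $J=q_\xi$ and
\[
A=u+u_x=\int_x^\infty e^{x-y}m\,dy,\qquad B=u-u_x=\int_{-\infty}^xe^{y-x}m\,dy,
\]
so that $U=AB$. Since $m_t+(Um)_x=0$ with $U$ Lipschitz, we have $m(t,q)J=m_0$. Hence the integral of $|m|$ on either side of a characteristic is constant in time, and $|A|,|B|\le M$. It therefore suffices to rule out $T^*=\infty$, which we now assume.

\emph{Step 1: a bound state.} Consider the spectral problem
\begin{equation}\label{spec}
\psi_1'=-\tfrac12\psi_1+\tfrac\lambda2m\psi_2,\qquad\psi_2'=\tfrac12\psi_2-\tfrac\lambda2m\psi_1.
\end{equation}
As $m_0\in L^1\cap L^\infty$, the operators $(\frac12\pm\pa_x)^{-1}m_0$ are Hilbert--Schmidt on $L^2(\R;\mathbb C)$. Their product $\mathcal T=(\frac12+\pa_x)^{-1}m_0(\frac12-\pa_x)^{-1}m_0$ is of trace class, and
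\[
\operatorname{tr}\mathcal T=\iint_{y<x}e^{y-x}m_0(x)m_0(y)\,dx\,dy=\int(u_0^2+(u_0')^2)\,dx>0.
\]
By Lidskii's theorem \cite{Si}, the trace is the sum of the eigenvalues. So $\mathcal T\psi_1=4\lambda^{-2}\psi_1$ for some $\psi_1\ne0$ and some $\lambda\in\mathbb C$ with $\kappa:=\operatorname{Re}\lambda^{-2}>0$. With $\psi_2=\frac\lambda2(\frac12-\pa_x)^{-1}m_0\psi_1$, we obtain a nonzero solution $\Psi_0=(\psi_1,\psi_2)\in H^1$ of \eqref{spec} for $m=m_0$.

\emph{Step 2: its evolution.} Evaluate $A$ and $B$ at $(t,q(t,\xi))$, and set
\[
\mathcal A=\frac12\begin{pmatrix}-J&\lambda m_0\\-\lambda m_0&J\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}\lambda^{-2}&-B/\lambda\\A/\lambda&-\lambda^{-2}\end{pmatrix}.
\]
We have $A_\xi=JA-m_0$, $B_\xi=m_0-JB$ and $J_t=(AB)_\xi=(A-B)m_0$. These identities say exactly that $\mathcal B_\xi-\mathcal A_t=[\mathcal A,\mathcal B]$. Define $Z=(Z_1,Z_2)$ by $Z_t=\mathcal BZ$ and $Z(0)=\Psi_0$. Then $Z$ is Lipschitz in $\xi$, and $Y=Z_\xi-\mathcal AZ$ satisfies $Y_t=\mathcal BY$ and $Y(0)=0$. Thus $Y=0$. For each $t$, the formula $\Psi(t,q(t,\xi))=Z(t,\xi)$ therefore defines a bounded, nowhere vanishing solution of \eqref{spec} with $m=m(t)$.

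\emph{Step 3: the tails.} Take $\delta>0$ with $|\lambda|\delta\le1$ and $3\delta M<2\kappa$. Choose $\xi_-<\xi_+$ such that $|m_0|$ has integral at most $\delta$ outside $[\xi_-,\xi_+]$, and put $q_\pm=q(t,\xi_\pm)$. Then $|A(t,q_+)|\le\delta$ and $|B(t,q_-)|\le\delta$, so
\begin{equation}\label{slow}
q_+-q_-\le\xi_+-\xi_-+2\delta Mt.
\end{equation}
Since $\Psi$ is bounded, for $x\ge q_+$ we have
\begin{align*}
\psi_2(x)&=\frac\lambda2\int_x^\infty e^{(x-y)/2}m\psi_1\,dy,\\
\psi_1(x)&=e^{(q_+-x)/2}\psi_1(q_+)+\frac\lambda2\int_{q_+}^xe^{(y-x)/2}m\psi_2\,dy.
\end{align*}
Taking suprema over $x\ge q_+$, we find $|Z_2|\le|\lambda|\delta|Z_1|$ at $\xi_+$. Symmetrically, $|Z_1|\le|\lambda|\delta|Z_2|$ at $\xi_-$. The equation $Z_t=\mathcal BZ$ now gives
\[
\pa_t\log|Z_1(t,\xi_+)|\ge\kappa-\delta M,\qquad\pa_t\log|Z_2(t,\xi_-)|\le-\kappa+\delta M.
\]
Hence $|Z(t,\xi_+)|\ge c\,e^{2(\kappa-\delta M)t}|Z(t,\xi_-)|$ for some $c>0$. On the other hand, Gronwall's inequality for \eqref{spec} on $[q_-,q_+]$, together with \eqref{slow}, gives
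\[
|Z(t,\xi_+)|\le e^{(q_+-q_-+|\lambda|M)/2}|Z(t,\xi_-)|\le Ce^{\delta Mt}|Z(t,\xi_-)|.
\]
Since $3\delta M<2\kappa$, these two bounds are incompatible for large $t$.
\end{proof}

\begin{rmk}\rm
The blow-up theorem of \cite{FGLQ} assumes $u_0\in H^s\cap L^1$ with $s>5/2$ and $m_0\ge0$, which imply $m_0\in L^1$, together with a pointwise inequality. Theorem \ref{t:blow} needs neither the sign condition nor the inequality, although it does not yield the explicit bounds on $T^*$ given there. We do not know whether the assumption $m_0\in L^1$ can be dropped for data in $H^s$.
\end{rmk}

\end{document}
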